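# A short proof of the uniform low-energy WKB formula for barriers with inverse square tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin, Schlag, Staubach and Tanveer proved that the scattering matrix of $-h^2\partial_x^2+V$, for positive $V$ with inverse square tails, equals its Langer-corrected WKB approximation up to a factor $1+O(h)$. The estimate is uniform as $E\to0$ and survives any number of derivatives $E\partial_E$. We give a short, self-contained proof. We cut the line at a fixed action distance from each turning point. Airy functions then occur only with arguments independent of $E$, and the derivative bounds follow by differentiating two Neumann series.

## 1. Introduction

Consider
$$-h^2f''+Vf=Ef,\qquad E>0. \tag{1}$$
Write $\langle x\rangle=(1+x^2)^{1/2}$ and fix $0<\gamma\le1$. We assume the following.

**(H1)** $V\in C^\infty(\mathbb R)$ is positive, and there are $\mu_\pm>0$ such that $|\partial_x^j(V-\mu_\pm^2x^{-2})|\le C_j|x|^{-2-\gamma-j}$ for $\pm x\ge1$ and all $j\ge 0$.

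**(H2)** $V_0=V+h^2V_1$, where $V_1(x;h)$ is real and $|\partial_x^j(V_1-\frac14\langle x\rangle^{-2})|\le C_j\langle x\rangle^{-2-\gamma-j}$ for all $j\ge0$, uniformly in small $h$. The basic case is $V_1=\frac14\langle x\rangle^{-2}$.

**(H3)** $V$ has no critical value in $(0,E_0]$. By (H1), this holds for every sufficiently small $E_0>0$.

The Jost solutions $f_\pm$ are the unique solutions of (1) with $f_\pm\sim e^{\pm i\sqrt Ex/h}$ as $x\to\pm\infty$. The first row $(t,r)=(\mathbb S_{11},\mathbb S_{12})$ of the scattering matrix is defined by $tf_-=rf_++\overline{f_+}$, and it determines the whole matrix. Put $W(f,g)=fg'-f'g$. Since $W(f_+,\overline{f_+})=-2i\sqrt E/h$,
$$t=\frac{-2i\sqrt E}{hW(f_+,f_-)},\qquad r=-\frac{W(\overline{f_+},f_-)}{W(f_+,f_-)}. \tag{2}$$

For small $h$ and $0<E<E_0$, the equation $V_0=E$ has exactly two solutions $x_2<x_1$ (see §2). Set
$$S=\int_{x_2}^{x_1}\sqrt{V_0-E}\,dx,\qquad T=T_++T_-,$$
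$$T_+=x_1\sqrt E-\int_{x_1}^\infty\big(\sqrt{E-V_0}-\sqrt E\big)dx,\qquad T_-=-x_2\sqrt E-\int_{-\infty}^{x_2}\big(\sqrt{E-V_0}-\sqrt E\big)dx.$$

**Theorem.** *Assume (H1)–(H3). There is $h_0>0$ such that, for $0<h<h_0$ and $0<E<E_0$,*
$$t=e^{-(S+iT)/h}(1+h\sigma_{11}),\qquad r=-ie^{-2iT_+/h}(1+h\sigma_{12}),$$
*where*
$$|\partial_E^k\sigma_{11}|+|\partial_E^k\sigma_{12}|\le C_kE^{-k}\qquad\text{for all }k\ge0.$$
*The constants $h_0,C_0,C_1,\dots$ depend only on $V$, $E_0$, $\gamma$ and the bounds in (H2).*

### Previous results

The case $\gamma=1$ is Theorem 1 of Costin, Schlag, Staubach and Tanveer [1], including its last assertion about general $V_1$. In [1], $E_0$ is a small constant depending on $V$ (see the abstract and Lemmas 3 and 4 there), so (H3) holds. Uniqueness of the turning points alone would not suffice. For $V=\langle x\rangle^{-2}$ and $E=1-h^2$ one has $S=O(h^2)$, and the formulas would contradict $|t|^2+|r|^2=1$.

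The proof in [1] is the only one I know. The result is reviewed in [7], and its proof is adapted to Schwarzschild potentials in [3]. Exponential tails are treated in [2]. For $E$ bounded away from zero the asymptotics are classical; see [5, 6, 9]. Sussman [8] obtains expansions near transition points on a compact interval that can be differentiated in $h$.

### What is new

The contribution is the proof, which rests on three simplifications.

1. **Cutting at fixed action.** We use Langer's variable $\zeta$ only on a fixed half-line $\zeta\ge-\delta$, where one zero-free Airy function carries the Jost solution through the turning point. This replaces the two Airy bases of [1, Propositions 8 and 9] and the connection problem between them. No reduction of order or integration by parts is needed.

2. **Positivity.** The derivative $\zeta'$ is built from $-V_0'$ by positive averages, products and powers, so its symbol bounds are automatic. This removes the Bessel normal form and the region-by-region analysis of $\zeta$ in [1, Lemmas 4–7].

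3. **Dilating the barrier.** Between the cuts only exponentials occur. After this interval is dilated to $[0,1]$, energy derivatives cost no power of $h^{-1}$.

In [1] the solutions are matched at $\zeta(0,E)$, which moves with $E$. Energy derivatives then act on the Airy asymptotics and on the $\zeta$-dependence of the corrections. Neither happens here.

The proof allows any $\gamma\in(0,1]$ at no extra cost. This covers tails with $x^{-3}\log x$ corrections, as in [3].

The Liouville and Langer transformations and the use of integral equations for the errors are classical [4; 5, Chapters 6 and 11]. From [1] I take the choice of $V_0$, the cancellation it produces in (10), and the multiplicative ansatz with a complex Airy function, which is used there on the oscillatory side. No result of [1] is used. Besides the elementary facts on Jost solutions above, we quote only the standard facts on Airy functions stated in §3.

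## 2. Preliminaries

All constants, including those in $\lesssim$ and $\asymp$, are independent of $x$, $E$ and small $h$. Put
$$Q=V_0-E,\qquad \tau=\log E.$$
A dot denotes $\partial_\tau$ at fixed $x$.

### Symbols

For a smooth function $F(x,\tau)$ and a positive weight $m(x,\tau)$, write $F=\mathcal O(m)$ if
$$|\partial_x^j\partial_\tau^kF|\le C_{jk}\langle x\rangle^{-j}m\qquad\text{for all }j,k\ge0.$$
This includes functions of $\tau$ alone. The bounds in the theorem say exactly that $h\sigma_{11}$ and $h\sigma_{12}$ are $\mathcal O(h)$.

Call $F$ *tame* if $F>0$ and $F=\mathcal O(F)$. The Leibniz and chain rules give three facts.

**(T1)** We have $\mathcal O(m)\mathcal O(n)=\mathcal O(mn)$ and $\partial_x\mathcal O(m)=\mathcal O(m/\langle x\rangle)$. Products and real powers of tame functions are tame. By positivity, so are sums, and so are integrals $\int_0^1F_\lambda\,d\lambda$ of uniformly tame families.

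**(T2)** If $F=\mathcal O(m)$ and $g$ or $-g$ is tame, then $F(g,\tau)=\mathcal O(m(g,\tau))$. Indeed, in the chain rule each $x$-derivative of $F$ gains $\langle g\rangle^{-1}$, and the accompanying derivative of $g$ costs $|g|$. In particular, compositions of tame functions are tame.

**(T3)** Call a coordinate $z(x,\tau)$ *admissible* if $z'>0$ and $\dot z/z'=\mathcal O(\langle x\rangle)$. The $\tau$-derivative at fixed $z$ is $D=\partial_\tau-(\dot z/z')\partial_x$, which preserves each class $\mathcal O(m)$. Hence
$$F=\mathcal O(m)\quad\Longrightarrow\quad|D^kF|\le C_km\quad\text{for all }k.$$
Taking $F=x$ shows that every level curve $x=y(\tau)\gtrsim1$ of $z$ is tame.

**Lemma 1.** *Let $g(\tau)$ be vectors and $K(\tau)$ bounded operators on a Banach space, smooth in $\tau$, with $g=\mathcal O(1)$ and $K=\mathcal O(h)$ in norm. For small $h$, the equation $a=g+Ka$ has a unique solution, and $a=g+\mathcal O(h)$.*

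*Proof.* Take $h$ so small that $\|K\|\le\frac12$. Then $N=(1-K)^{-1}$ satisfies $\|N\|\le2$ and $\partial_\tau N=N(\partial_\tau K)N$. By induction $N=\mathcal O(1)$, so $a-g=KNg=\mathcal O(h)$. ∎

The smallness required of $h$ does not depend on the number of derivatives. The scalar case gives $(1+\mathcal O(h))^{-1}=1+\mathcal O(h)$.

### The Liouville transformation

If $z'>0$ and $f=(z')^{-1/2}w(z)$, then $f''=(z')^{3/2}w_{zz}+((z')^{-1/2})''w$. So (1) becomes
$$w_{zz}=\Big(\frac{Q}{h^2(z')^2}+R\Big)w,\qquad R=-\frac{V_1+(z')^{1/2}\big((z')^{-1/2}\big)''}{(z')^2}. \tag{3}$$

### The turning points

Translating $V$ and $V_1$ preserves the hypotheses and leaves $t,S,T$ unchanged. It multiplies $r$ and $e^{-2iT_+/h}$ by the same factor. We may therefore assume that $V(0)=\max V$, which exceeds $E_0$ by (H3).

Let $x_*$ be the first positive solution of $V=E_0$. By (H3), $V'<0$ on $[x_*,\infty)$. Fix $\theta<1$ so close to $1$ that $V'<0$ on $[b,\infty)$, where $b=\theta^2x_*$. For small $h$, (H1) and (H2) give
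$$V_0\asymp\langle x\rangle^{-2}\ \text{ on }\mathbb R,\qquad -V_0'\asymp x^{-3}\ \text{ on }[b,\infty),\qquad V_0-E_0\gtrsim1\ \text{ on }[0,b/\theta]. \tag{4}$$
Thus there is exactly one positive turning point $x_1$, and it satisfies $\theta x_1>b$ and $x_1\asymp E^{-1/2}$.

On $[b,\infty)$ the functions $x$, $V_0$ and $-V_0'$ are tame. The coordinate $z=\tau-\log V_0$ is admissible there, since $\dot z/z'=-V_0/V_0'=\mathcal O(x)$. Its zero level curve $x_1$ is therefore tame. The negative half-line is treated by reflection.

## 3. From infinity through the turning point

Langer's variable $\zeta$ has the sign of $x-x_1$ and is defined by
$$\tfrac23|\zeta|^{3/2}=\Big|\int_{x_1}^x|Q|^{1/2}\Big|,\qquad\text{so that}\quad \zeta\,(\zeta')^2=-Q.$$
In this section $R$ is the remainder in (3) for $z=\zeta$.

**Lemma 2.** *On $x\ge\theta x_1$, the function $\zeta$ is a smooth admissible coordinate, and at fixed $\zeta$*
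$$|\partial_\tau^kR(\zeta,\tau)|\le C_k\langle\zeta\rangle^{-2}\qquad\text{for all }k\ge0. \tag{5}$$
*For every sufficiently small constant $\delta>0$, there is a point $y_1\in(\theta x_1,x_1)$ with $\zeta(y_1)=-\delta$. It is tame, and $Q(y_1)\asymp E$.*

*Proof.* Put $x_{(\lambda)}=(1-\lambda)x_1+\lambda x$ and
$$U(x)=\int_0^1-V_0'(x_{(\lambda)})\,d\lambda,\qquad Z(x)=\frac32\int_0^1\sqrt{\lambda\,U(x_{(\lambda)})}\,d\lambda.$$
Then $-Q=(x-x_1)U$, and hence
$$\zeta=(x-x_1)Z^{2/3},\qquad \zeta'=U^{1/2}Z^{-1/3}.$$
The functions $x_{(\lambda)}$ are uniformly tame. By (T1) and (T2), $U$, $Z$ and $\zeta'$ are tame.

It remains to find their sizes. By (4) and $\lambda x\le x_{(\lambda)}\le x/\theta$,
$$U\asymp\int_0^1x_{(\lambda)}^{-3}\,d\lambda=\frac{x+x_1}{2x^2x_1^2}\asymp\frac Ex,\qquad Z\asymp\Big(\frac Ex\Big)^{1/2},\qquad \zeta'\asymp Z^{2/3}\asymp\Big(\frac Ex\Big)^{1/3}.$$
Thus $\zeta=\mathcal O(x\zeta')$, so $\zeta$ is admissible. Also $x\zeta'\asymp(Ex^2)^{1/3}\gtrsim1$, so $\langle\zeta\rangle\lesssim x\zeta'$. Since $\zeta'$ is tame, (3) gives
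$$R=\mathcal O\big((x\zeta')^{-2}\big)=\mathcal O\big(\langle\zeta\rangle^{-2}\big).$$
Now (T3) gives (5).

Finally, $-\zeta(\theta x_1)\asymp1$, so $y_1$ exists for small $\delta$. It is tame by (T3), and $Q(y_1)=\delta\,\zeta'(y_1)^2\asymp E$. ∎

Fix one $\delta$ that works on both half-lines, and let $y_2\in(x_2,0)$ be the left counterpart of $y_1$. Then
$$\int_{y_1}^{x_1}\sqrt Q=\int_{x_2}^{y_2}\sqrt Q=\kappa,\qquad\text{where }\kappa=\tfrac23\delta^{3/2}\text{ is independent of }E.$$

Where $Q>0$, we record the Cauchy data of a solution $f$ as
$$[f]=\big(Q^{1/4}f,\ hQ^{-1/2}(Q^{1/4}f)'\big).$$
Note that $\det([f],[g])=hW(f,g)$.

**Proposition 3.** *With $c_\pm=E^{1/4}e^{iT_\pm/h-i\pi/4}$,*
$$[f_+](y_1)=c_+e^{\kappa/h}\big((1,-1)+\mathcal O(h)\big),\qquad [f_-](y_2)=c_-e^{\kappa/h}\big((1,1)+\mathcal O(h)\big).$$

We use the following standard facts [5, Chapter 11, §1]. The functions
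$$A(p)=\sqrt\pi\,\big(\mathrm{Bi}(-p)+i\,\mathrm{Ai}(-p)\big),\qquad B(p)=\sqrt\pi\,\mathrm{Ai}(-p)=\operatorname{Im}A(p)$$
solve $Y''=-pY$, and $W(A,B)=1$. In particular, $A$ has no real zeros. As $p\to+\infty$, with $\omega=\frac23p^{3/2}$ and with relative errors $O(1/\omega)$,
$$\begin{aligned}A(p)&\sim p^{-1/4}e^{i\omega+i\pi/4},& B(-p)&\sim\tfrac12p^{-1/4}e^{-\omega},\\ A(-p)&\sim p^{-1/4}e^{\omega},& A'(-p)&\sim-p^{1/4}e^{\omega}.\end{aligned} \tag{6}$$

*Proof of Proposition 3.* By reflection it suffices to treat $f_+$. Equation (3) reads
$$w_{\zeta\zeta}=(-h^{-2}\zeta+R)w,\qquad \zeta\ge-\delta.$$
When $R=0$ it is solved by $u(\zeta)=h^{-1/6}A(h^{-2/3}\zeta)$, which is independent of $E$.

*The kernel.* Put $\phi(p)=\frac23\max(-p,0)^{3/2}$. By (6),
$$|A|\asymp\langle p\rangle^{-1/4}e^{\phi},\qquad |B/A|\lesssim e^{-2\phi}\qquad\text{on }\mathbb R.$$
Both $\phi$ and $\langle p\rangle^{-1/4}e^\phi$ are nonincreasing, and $(B/A)'=A^{-2}$. So for $p\le q$,
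$$|A(q)|\lesssim|A(p)|,\qquad \Big|A(q)^2\int_p^qA^{-2}\Big|\lesssim\langle q\rangle^{-1/2}.$$
Set $G(\zeta,\eta)=u(\eta)^2\int_\zeta^\eta u^{-2}$. Rescaling gives
$$|u(\eta)|\lesssim|u(\zeta)|,\qquad |G(\zeta,\eta)|\lesssim h|\eta|^{-1/2}\qquad\text{for }\zeta\le\eta. \tag{7}$$

*The integral equation.* In the space of bounded continuous functions on $[-\delta,\infty)$, consider
$$a(\zeta)=1+\int_\zeta^\infty G(\zeta,\eta)R(\eta,\tau)a(\eta)\,d\eta. \tag{8}$$
The energy enters only through $R$. Since $|\eta|^{-1/2}\langle\eta\rangle^{-2}$ is integrable, (5) and (7) show that the integral operator is smooth in $\tau$ and is $\mathcal O(h)$ in norm. Lemma 1 gives a solution with $a=1+\mathcal O(h)$ in norm. By (8), $a\to1$ as $\zeta\to\infty$, and
$$a_\zeta(\zeta)=-\int_\zeta^\infty\frac{u(\eta)^2}{u(\zeta)^2}\,R(\eta,\tau)a(\eta)\,d\eta.$$
By (5) and (7), $a_\zeta=\mathcal O(1)$ in norm. Moreover $(u^2a_\zeta)_\zeta=u^2Ra$, so $w=ua$ solves (3).

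*Normalization.* As $x\to\infty$, we have $\int_{x_1}^x|Q|^{1/2}=\sqrt Ex-T_++o(1)$. So (6) gives
$$(\zeta')^{-1/2}w\sim|Q|^{-1/4}\exp\Big(\frac{i\pi}4+\frac ih\int_{x_1}^x|Q|^{1/2}\Big)\sim c_+^{-1}e^{i\sqrt Ex/h}.$$
Hence $f_+=c_+(\zeta')^{-1/2}w$.

*The data at the cut.* By (6),
$$u(-\delta)=\delta^{-1/4}e^{\kappa/h}(1+O(h)),\qquad hu_\zeta(-\delta)=-\delta^{1/4}e^{\kappa/h}(1+O(h)).$$
These errors do not depend on $E$, so they are $\mathcal O(h)$. Since $a=1+\mathcal O(h)$ and $ha_\zeta=\mathcal O(h)$, the same two formulas hold for $w$, with errors $\mathcal O(h)$.

For $\zeta<0$ we have $Q^{1/4}f_+=c_+|\zeta|^{1/4}w$ and $Q^{-1/2}\partial_x=|\zeta|^{-1/2}\partial_\zeta$. Therefore
$$[f_+](y_1)=c_+\Big(\delta^{1/4}w,\ \delta^{-1/4}hw_\zeta-\tfrac h4\delta^{-5/4}w\Big)\Big|_{\zeta=-\delta},$$
which is the claim. ∎

## 4. Across the barrier

On $[y_2,y_1]$ put
$$\xi(x)=\int_{y_2}^x\sqrt Q,\qquad L=\xi(y_1)=S-2\kappa,\qquad s=\xi/L\in[0,1].$$
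In this section $R$ is the remainder in (3) for $z=\xi$.

**Lemma 4.** *The function $L$ is tame. With $\tau$-derivatives taken at fixed $s$,*
$$\int_0^1|\partial_\tau^k(LR)|\,ds\le C_k\qquad\text{for all }k\ge0. \tag{9}$$

*Proof.* By (4), $Q\gtrsim1$ on $[0,b]$, so $L\gtrsim1$. On $[b,y_1]$ we have $Q\ge Q(y_1)\asymp E$. The same holds on the left, so $Q\gtrsim E$ throughout $[y_2,y_1]$. Consequently $Q\asymp V_0\asymp\langle x\rangle^{-2}$, and $Q$ is tame.

*The coordinate $s$ is admissible.* We have
$$\dot\xi=-\dot y_2\sqrt{Q(y_2)}+\int_{y_2}^xF,\qquad F=-\tfrac12EQ^{-1/2}=\mathcal O(\sqrt E).$$
The first term is $\mathcal O(1)$ by (T2). The integral is bounded, because the interval has length $\lesssim E^{-1/2}$. Its $\tau$-derivative is an integral of the same kind plus $-\dot y_2F(y_2)=\mathcal O(1)$. Its $x$-derivative is $F=\mathcal O(\langle x\rangle^{-1})$. By induction, $\dot\xi=\mathcal O(1)$.

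By (T2), $\dot L=\dot\xi(y_1)+\dot y_1\sqrt{Q(y_1)}=\mathcal O(1)$, so $L$ is tame. From $0\le\xi\le L$, $\dot\xi=\mathcal O(1)$ and $\xi'=\mathcal O(\langle x\rangle^{-1})$ we get $\xi=\mathcal O(L)$, and thus $s=\mathcal O(1)$. Hence
$$\dot s/s'=(\dot\xi-s\dot L)\,Q^{-1/2}=\mathcal O(\langle x\rangle).$$

*The Langer cancellation.* Put $\varepsilon=\langle x\rangle^{-\gamma}+E\langle x\rangle^2\lesssim1$ and $\ell=-Q'/(4Q)$. By (3),
$$R=-Q^{-1}(V_1+\ell'+\ell^2).$$
For $|x|\ge1$, (H1) and (H2) give $xQ'+2Q=xV_0'+2V_0-2E=\mathcal O(\varepsilon x^{-2})$. Therefore
$$\ell=\frac1{2x}-\frac{xQ'+2Q}{4xQ}=\frac1{2x}+\mathcal O\Big(\frac{\varepsilon}{|x|}\Big),$$
and so
$$V_1+\ell'+\ell^2=\Big(\frac14-\frac12+\frac14\Big)x^{-2}+\mathcal O(\varepsilon x^{-2})=\mathcal O(\varepsilon x^{-2}). \tag{10}$$
Thus $R=\mathcal O(\varepsilon)$. This also holds for $|x|\le1$, where $\varepsilon\asymp1$ and $R=\mathcal O(1)$.

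By (T3), the integral in (9) is at most a constant times
$$\int_0^1L\varepsilon\,ds=\int_{y_2}^{y_1}\varepsilon\sqrt Q\,dx\lesssim\int_{|x|\lesssim E^{-1/2}}\big(\langle x\rangle^{-1-\gamma}+E\langle x\rangle\big)\,dx\lesssim1.\qquad∎$$

**Proposition 5.** *If $f$ solves (1) and $[f](y_2)=(1,1)+\mathcal O(h)$, then*
$$[f](y_1)=e^{L/h}\big((1,1)+\mathcal O(h)\big).$$

*Proof.* By (3), $w=Q^{1/4}f$ solves $w_{\xi\xi}=(h^{-2}+R)w$, and $[f]=(w,hw_\xi)$. Variation of constants gives
$$w(\xi)=\alpha e^{\xi/h}+\beta e^{-\xi/h}+h\int_0^\xi\sinh\Big(\frac{\xi-\eta}h\Big)R(\eta)w(\eta)\,d\eta,$$
with $\alpha=1+\mathcal O(h)$ and $\beta=\mathcal O(h)$. Write $e^{-\xi/h}[f]=(a_+,a_-)$, and regard $a_\pm$ and $R$ as functions of $s$. The last formula and its derivative become
$$a_\pm(s)=\alpha\pm\beta e^{-2Ls/h}+\frac h2\int_0^s\big(1\mp e^{-2L(s-p)/h}\big)\,LR(p)\,a_+(p)\,dp. \tag{11}$$

Because $L$ is tame, we have, uniformly in $\nu\ge0$,
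$$|\partial_\tau^ke^{-\nu L}|\le C_k(1+\nu L)^ke^{-\nu L}\le C_k'.$$
Hence, in $C[0,1]$, the free terms in (11) are $1+\mathcal O(h)$. The kernels are smooth, and by the same bound and (9), both integral operators are $\mathcal O(h)$ in norm. Lemma 1, applied with the upper sign, gives $a_+=1+\mathcal O(h)$. The lower sign then gives $a_-=1+\mathcal O(h)$. Take $s=1$. ∎

## 5. Proof of the theorem

By Proposition 3, we may apply Proposition 5 to $c_-^{-1}e^{-\kappa/h}f_-$. At the point $y_1$ we then have
$$[f_+]=c_+e^{\kappa/h}\big((1,-1)+\mathcal O(h)\big),\qquad [f_-]=c_-e^{(\kappa+L)/h}\big((1,1)+\mathcal O(h)\big).$$
Taking determinants and using $L+2\kappa=S$ gives
$$hW(f_+,f_-)=2c_+c_-e^{S/h}(1+\mathcal O(h)),\qquad hW(\overline{f_+},f_-)=2\,\overline{c_+}\,c_-e^{S/h}(1+\mathcal O(h)).$$
Since $c_+c_-=-i\sqrt E\,e^{iT/h}$ and $\overline{c_+}/c_+=ie^{-2iT_+/h}$, formula (2) yields
$$t=e^{-(S+iT)/h}(1+\mathcal O(h)),\qquad r=-ie^{-2iT_+/h}(1+\mathcal O(h)).$$
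Finally, $E^k\partial_E^k=\partial_\tau(\partial_\tau-1)\cdots(\partial_\tau-k+1)$, so these are the asserted bounds for every $k$. ∎

## References

1. O. Costin, W. Schlag, W. Staubach, S. Tanveer, *Semiclassical analysis of low and zero energy scattering for one-dimensional Schrödinger operators with inverse square potentials*, J. Funct. Anal. 255 (2008), 2321–2362. arXiv:0804.2282. Statement numbers refer to the arXiv version.
2. O. Costin, R. Donninger, W. Schlag, S. Tanveer, *Semiclassical low energy scattering for one-dimensional Schrödinger operators with exponentially decaying potentials*, Ann. Henri Poincaré 13 (2012). arXiv:1105.4221.
3. R. Donninger, W. Schlag, A. Soffer, *On pointwise decay of linear waves on a Schwarzschild black hole background*, Comm. Math. Phys. 309 (2012). arXiv:0911.3179.
4. R. E. Langer, *On the connection formulas and the solutions of the wave equation*, Phys. Rev. 51 (1937), 669–676.
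5. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
6. T. Ramond, *Semiclassical study of quantum scattering on the line*, Comm. Math. Phys. 177 (1996), 221–254.
7. W. Schlag, *On pointwise decay of waves*, J. Math. Phys. 62 (2021). arXiv:2012.14448.
8. E. Sussman, *Full semiclassical asymptotics near transition points*, arXiv:2312.00965.
9. D. R. Yafaev, *Passage through a potential barrier and multiple wells*, arXiv:1611.04107.
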